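\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amssymb, a4wide}
\usepackage[colorlinks=true]{hyperref}

\title[Transitivity of non-local symmetries]
{Transitivity of the non-local symmetries of the self-dual Yang--Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sdyme}{self-dual Yang--Mills equations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathcal{V}}
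\newcommand{\RR}{\mathcal{R}}
\newcommand{\Toep}{\mathsf{T}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\vs}{\vskip .2cm}

\begin{document}

\begin{abstract}
We determine the orbit of the flat connection under the non-local symmetries of the self-dual Yang--Mills equations, for an arbitrary compact, connected structure group. On any connected, open subset of $\R^4$, the orbit consists of all the self-dual connections that admit a patching matrix, that is, all those on which the symmetries are defined. It contains every self-dual connection if and only if the subset is $\R^4$ itself. On a ball, it contains every self-dual connection once the radius is divided by a factor greater than $\sqrt{2}$, and this constant is sharp. We also show that a self-dual connection on $\R^4$ has $L^2$ curvature if and only if it is obtained from the flat connection by a polynomial symmetry.
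\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

The {\sdyme} on $\R^4$ have an infinite-dimensional algebra of non-local symmetries~\cite{CGW,UN}. Crane~\cite{Cr} integrated this algebra to an action $G \mapsto g G g^*$ of a group of holomorphic maps $g$ on the patching matrices $G$ of twistor theory, and the action was studied further in cohomological terms by Popov~\cite{Po}. In this paper, we ask which solutions can be produced from the flat connection in this way.

If no reality condition is imposed, Takasaki~\cite{Ta} argued that the corresponding action on local solutions is transitive. For a compact structure group, the closest earlier result is that of Grant~\cite[Theorem~4.1]{Gr1}, who showed that the patching matrices of reducible $\SU_2$ connections lie in the orbit of the flat connection. He saw no reason to expect transitivity in general~\cite[Remark~4.3]{Gr1}. In~\cite{Gr2}, he showed that the symmetry algebra generates the tangent spaces of the instanton moduli spaces but that, under a technical assumption, the only symmetries preserving the one-instanton moduli space are scalings. This suggested that reducible connections and instantons behave differently under the group.

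We show that the action is transitive. For every compact, connected structure group and every connected, open set $U \subseteq \R^4$, each patching matrix over $U$ is of the form $g g^*$, with $g$ holomorphic on the same domain (Theorem~\ref{thm:transitive}). There is no assumption on the holonomy of the connection or on the topology of $U$, and $U$ is not shrunk. For star-shaped $U$, there is an elementary argument. In general, we pass to an envelope of holomorphy and prove an Oka principle for an anti-holomorphic involution. The topological obstructions vanish because twistor space has complex dimension three.

It is then natural to ask whether every self-dual connection on $U$ lies in the orbit. We show that this is true for $U = \R^4$, and false for every other $U$, even for reducible connections (Theorem~\ref{thm:domains}). The reason is that a patching matrix need not exist. In particular, \cite[Theorem~4.1]{Gr1} has to be read as allowing the domain to shrink. For balls, we find exactly how much shrinking is needed.

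Finally, we identify the instantons inside the orbit. A self-dual connection on $\R^4$ has $L^2$ curvature if and only if it has a patching matrix $g g^*$ with $g$ polynomial in the twistor coordinates (Theorem~\ref{thm:instantons}). Thus the instantons of all charges make up the non-singular part of a single orbit of the polynomial subgroup. This is consistent with~\cite{Gr2}, since we do not require one symmetry to preserve a whole moduli space.

\vs
Section~\ref{sec:prelim} fixes our conventions. The Oka principle is proved in Section~\ref{sec:oka}, and is applied to the orbit of the flat connection in Section~\ref{sec:orbit}. Section~\ref{sec:reducible} concerns the existence of patching matrices, and Section~\ref{sec:instantons} concerns instantons. We close with some questions that remain open. An Appendix contains the calculation of a Toeplitz determinant that is needed in Section~\ref{sec:instantons}.

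\section{Preliminaries}
\label{sec:prelim}

\subsection{The self-dual Yang--Mills equations on $\R^4$}
Throughout, $K \subseteq \SU_N$ is a compact, connected Lie group and $H \subseteq \SL_N(\C)$ is its complexification, with Lie algebras $\mathfrak{k}$ and $\mathfrak{h}$. The group $H$ is algebraic, is stable under the conjugate transpose $\dagger$, and has the polar decomposition $H = K \exp(i \mathfrak{k})$. We denote by $U$ a non-empty, connected, open subset of $\R^4$, and by $B_r$ the open ball of radius $r$ about the origin.

Let $u := x^1 + i x^2$ and $v := x^3 - i x^4$, and set
\[
(p_1, p_2) := (u, v), \qquad (q_1, q_2) := (-\vbar, \ubar).
\]
A connection $\A \in \Omega^1(U, \mathfrak{k})$, with curvature $\F$, is self-dual if and only if
\begin{equation}
F_{p_1 p_2} = 0, \qquad F_{q_1 q_2} = 0, \qquad F_{q_1 p_2} = F_{q_2 p_1}.
\label{sdym}
\end{equation}
We write $\nabla = d + \A$ and $|\F|^2 := \sum_{\mu < \nu} \tr ( F_{\mu\nu}^{\dagger} F_{\mu\nu} )$.

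\subsection{Associated linear problem}
The twistor space of $U$ is $U \times \C P^1 \subset \C P^3$. Where $z \in \C P^1$ is finite, it has holomorphic coordinates $(w_1, w_2, z)$, with
\begin{equation}
w_j := p_j + z q_j, \qquad |w|^2 = \left( 1 + |z|^2 \right) |x|^2.
\label{w}
\end{equation}
These identify $\R^4 \times \C$ with $\C^3$. The word \emph{holomorphic} will always refer to this complex structure, so that a function is holomorphic when it is annihilated by $\partial_{\overline{z}}$ and by $D_j := \partial_{q_j} - z \partial_{p_j}$, $j = 1, 2$.

\begin{notation}
Let $\sigma(x, z) := (x, -1/\overline{z})$, an anti-holomorphic involution. For a matrix-valued map $f$, let $f^* := (f \circ \sigma)^{\dagger}$. Then $(fg)^* = g^* f^*$, and $f^*$ is holomorphic if $f$ is. In particular,
\begin{equation}
z^* = - 1/z, \qquad w_1^* = w_2/z, \qquad w_2^* = - w_1/z.
\label{star}
\end{equation}
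For $1 < \rho \le \infty$, let $\V^0_{\rho} := \{ |z| < \rho \}$ and $\V_{\rho} := \{ 1/\rho < |z| < \rho \}$. (In~\cite{Gr1}, $\rho = 1 + \epsilon$.)
\end{notation}

Equations~\eqref{sdym} are the integrability conditions of the system
\begin{equation}
D_j \Psi = - \left( A_{q_j} - z A_{p_j} \right) \Psi, \qquad \partial_{\overline{z}} \Psi = 0.
\label{ALP}
\end{equation}
The $H$-valued solutions of~\eqref{ALP} are the local holomorphic sections of a holomorphic principal $H$-bundle over $U \times \C P^1$, the \emph{Ward bundle} of $\A$~\cite{Wa,AHS}. If $\Psi$ is a solution, then so is $(\Psi^*)^{-1}$.

\begin{definition}
Let $\Psi_0 \colon U \times \V^0_{\rho} \to H$ be a smooth solution of~\eqref{ALP}, and let $\Psi_{\infty} := (\Psi_0^*)^{-1}$. The map
\begin{equation}
G := \Psi_{\infty}^{-1} \Psi_0 = \Psi_0^* \Psi_0 \colon U \times \V_{\rho} \to H
\label{patching}
\end{equation}
is called a \emph{patching matrix of width $\rho$} for $\A$.
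\end{definition}

A patching matrix is holomorphic, satisfies $G^* = G$, and determines $\A$ up to gauge transformation. Conversely, a holomorphic $G$ that splits as $\Psi_0^* \Psi_0$, with $\Psi_0$ smooth on $U \times \V^0_{\rho}$ and analytic in $z$, is a patching matrix of a self-dual connection. The connection $\A = 0$, which we call \emph{the} flat connection, has the patching matrix $G = 1$.

\subsection{Non-local symmetries}
Let $\mathcal{G}_{\rho}(U)$ be the group of holomorphic maps $g \colon U \times \V_{\rho} \to H$. Crane's action~\cite{Cr} is
\begin{equation}
G \mapsto g \, G \, g^*.
\label{crane}
\end{equation}
It preserves the condition $G^* = G$, although the new matrix may fail to split at some points of $U$. Its infinitesimal form, for holomorphic $T \colon U \times \V_{\rho} \to \mathfrak{h}$, is
\begin{equation}
\dot{G} = - T G - G T^*.
\label{Gdot}
\end{equation}
A derivation of~\eqref{Gdot} from the symmetries of~\cite{CGW} is given in~\cite{Gr2}. As in~\cite{Gr1}, we say that $\A$ \emph{lies in the orbit of the flat connection} on $U$ if $g g^*$ is a patching matrix for $\A$, for some $\rho$ and some $g \in \mathcal{G}_{\rho}(U)$.

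\section{An Oka principle for Hermitian maps}
\label{sec:oka}

In this section, we solve the equation $G = g g^*$ on a Stein manifold. The equivariant Oka principles of, for example,~\cite{KLS} concern holomorphic group actions, and so do not apply to $\sigma$. We deduce what we need from the ordinary Oka principle, following the classical scheme of approximation and gluing due to Grauert and Cartan.

\begin{definition}
A \emph{Stein triple} $(X, \sigma, z)$ consists of a Stein manifold $X$, an anti-holomorphic involution $\sigma$ of $X$, and a holomorphic function $z \colon X \to \C^*$ with $z \circ \sigma = -1/\overline{z}$. We again write $f^* = (f \circ \sigma)^{\dagger}$, and call $G \colon X \to H$ \emph{Hermitian} if $G^* = G$. A \emph{root} of $G$ on a $\sigma$-invariant set is an $H$-valued map $g$ on that set with $g g^* = G$.
\end{definition}

We use the following standard facts.
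\begin{itemize}
\item[(O)] Let $X$ be Stein, $C \subset X$ a compact $\mathcal{O}(X)$-convex set and $Y \subset X$ a closed complex submanifold, either of which may be empty. Let $f \colon X \to H$ be continuous, holomorphic near $C$, and with $f|_Y$ holomorphic. Then $f$ is homotopic, relative to $Y$, to holomorphic maps that approximate $f$ arbitrarily well on $C$. See~\cite[Theorem~5.4.4 and Proposition~5.6.1]{Fo}.
\item[(K)] On a relatively compact, smoothly bounded, strongly pseudoconvex domain in a Stein manifold, every bounded, smooth, $\overline{\partial}$-closed $(0,1)$-form is $\overline{\partial}$ of a bounded function~\cite{Ke}.
\end{itemize}
Note also that an $H$-valued map that is uniformly close to $1$ has an $\mathfrak{h}$-valued logarithm, and that taking this logarithm commutes with $*$.

In a Stein triple, $\sigma$ has no fixed points. Averaging a strictly plurisubharmonic exhaustion over $\sigma$, and perturbing it on the manifold $X/\sigma$, we obtain a $\sigma$-invariant, strictly plurisubharmonic Morse exhaustion $\phi$ of $X$. Its closed sublevel sets are $\mathcal{O}(X)$-convex.

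\begin{lemma}
\label{lem:compact}
Let $(X, \sigma, z)$ be a Stein triple, $G \colon X \to H$ holomorphic and Hermitian, and $Y \subset X$ a closed, $\sigma$-invariant complex submanifold, possibly empty. Suppose that $G$ has a continuous root $\gamma$ on $X$ with $\gamma|_Y$ holomorphic. Then, for each compact $L \subset X$, there are holomorphic roots $g$ on an invariant neighbourhood of $L$ with $\gamma^{-1} g$ arbitrarily close to $1$ on $Y \cap L$.
\end{lemma}

\begin{proof}
Fix a regular sublevel set $\Omega = \{ \phi < c \}$ containing $L$. For $0 < \alpha < \pi/2$, define the Stein open sets
\[
X_{\alpha} := \{ - \alpha < \arg z < \pi + \alpha \}, \qquad O_{\alpha} := \{ |\arg z| < \alpha \}.
\]
Since $\sigma$ adds $\pi$ to $\arg z$, we have $X_{\alpha} \cup \sigma X_{\alpha} = X$, while $N_{\alpha} := X_{\alpha} \cap \sigma X_{\alpha}$ is the \emph{disjoint} union of $O_{\alpha}$ and $\sigma O_{\alpha}$. From now on, $\alpha = \pi/8$.

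\vs
\emph{Step 1: a root on the overlap.} By (O), there is a homotopy $\gamma_s$ on $O_{3\alpha}$, fixed on $Y$, from $\gamma_0 = \gamma$ to a holomorphic map $\gamma_1$. Extend it to $\sigma O_{3\alpha}$ by the formula $\gamma_s = G (\gamma_s^*)^{-1}$. It is then a homotopy of roots on $N_{3\alpha}$, fixed on $Y$, from $\gamma$ to a holomorphic root. Let $s \colon X \to [0,1]$ be continuous, supported in $N_{3\alpha}$, and equal to $1$ on $N_{2\alpha}$. Put $\gamma'(y) := \gamma_{s(y)}(y)$ on $N_{3\alpha}$, and $\gamma' := \gamma$ elsewhere. Then $\gamma'$ is continuous on $X$, equals $\gamma$ on $Y$, and is a holomorphic root on $N_{2\alpha}$.

\vs
\emph{Step 2: approximation.} The invariant compact set $C := \overline{\Omega} \cap \overline{N_{\alpha}}$ is $\mathcal{O}(X)$-convex. Indeed, it is the intersection of $\overline{\Omega}$ with the inverse image under $z$ of a polynomially convex set, namely a pair of disjoint, closed annular sectors. By (O), there is a holomorphic $g_+ \colon X_{2\alpha} \to H$ that equals $\gamma$ on $Y$ and is as close as we please to $\gamma'$ on $C$. Define
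\[
g_- := G \, (g_+^*)^{-1} \colon \sigma X_{2\alpha} \to H.
\]
Since $\gamma'$ is a root on $C$ and $\gamma$ is a root on $Y$, the map $g_-$ is also close to $\gamma'$ on $C$, and equals $\gamma$ on $Y$. Hence $g_+^{-1} g_-$ is as close as we please to $1$ on $C$.

\vs
\emph{Step 3: gluing.} Let $\Omega_+ := \Omega \cap X_{\alpha}$ and $\Omega_- := \sigma \Omega_+$, so that $\Omega_+ \cap \Omega_- \subset C$. Let $\kappa$ be a smooth function of $\arg z$ that vanishes outside $X_{\alpha/2}$ and equals $1$ outside $\sigma X_{\alpha/2}$. Given a bounded holomorphic function $f$ on $\Omega_+ \cap \Omega_-$, use (K) to find a bounded solution of $\overline{\partial} h = f \, \overline{\partial} \kappa$ on $\Omega$. Then $f_+ := (1 - \kappa) f + h$ and $f_- := h - \kappa f$ are bounded and holomorphic on $\Omega_+$ and $\Omega_-$, respectively, and $f = f_+ - f_-$. It follows that the map
\[
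(f_+, f_-) \mapsto \log \left( e^{f_+} e^{-f_-} \right),
\]
between the corresponding Banach spaces of bounded, holomorphic, $\mathfrak{h}$-valued maps, has surjective derivative at $0$. It therefore maps neighbourhoods of $0$ onto neighbourhoods of $0$. Thus $g_+^{-1} g_- = c_+ c_-^{-1}$, where $c_{\pm} \colon \Omega_{\pm} \to H$ are holomorphic and as close as we please to $1$. The maps $g_+ c_+$ and $g_- c_-$ glue to a holomorphic map $g' \colon \Omega \to H$.

\vs
\emph{Step 4: correction.} Consider the Hermitian map $e := (g')^{-1} G \, ((g')^*)^{-1}$. On $\Omega_+$, we have $(g')^* = c_-^* g_-^* = c_-^* g_+^{-1} G$, and so $e = c_+^{-1} (c_-^*)^{-1}$. Hence $e$ is close to $1$ on $\Omega_+$ and, being Hermitian, on all of $\Omega$. Therefore $g := g' \exp ( \frac{1}{2} \log e )$ is a holomorphic root on $\Omega$. On $Y \cap \Omega_{\pm}$, we have $\gamma^{-1} g = c_{\pm} \exp ( \frac{1}{2} \log e )$, which is close to $1$.
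\end{proof}

\begin{proposition}
\label{prop:oka}
Let $K$ be simply connected, and let $(X, \sigma, z)$ be a Stein triple with $\dim_{\C} X = 3$. Then every holomorphic, Hermitian map $G \colon X \to H$ has a holomorphic root on $X$.
\end{proposition}

\begin{proof}
Let $c_0 < c_1 < \cdots$ be regular values of $\phi$ that tend to infinity, and let $L_n := \{ \phi \le c_n \}$.

Since $G$ is Hermitian, $(y, h) \mapsto ( \sigma y, G(\sigma y) (h^{\dagger})^{-1} )$ is an involution of $X \times H$. The quotient is a fibre bundle over $X/\sigma$ with fibre $H$, whose sections are the continuous roots of $G$. The critical points of a strictly plurisubharmonic function on a threefold have index at most $3$. So, up to homotopy, $X/\sigma$ is built from the empty set, or from any $L_n/\sigma$, by attaching cells of dimension at most $3$. The fibre $H \simeq K$ is connected and simply connected and, like every Lie group, has $\pi_2 = 0$. Hence continuous roots exist on $X$, and every continuous root on $L_n$ extends to one on $X$. In particular, Lemma~\ref{lem:compact} gives a holomorphic root $g_1$ near $L_1$.

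Suppose that $g_n$ is a holomorphic root near $L_n$. We claim that $g_n$ can be approximated uniformly on $L_{n-1}$ by holomorphic roots defined near $L_{n+1}$. Extend $g_n|_{L_n}$ to a continuous root $\gamma$ on $X$, and consider
\[
X' := \{ (y, t) \in X \times \C : \phi(y) < \re t \}, \qquad \sigma(y, t) := (\sigma y, \overline{t}\,).
\]
This is a pseudoconvex open subset of a Stein manifold, so $(X', \sigma, z)$ is a Stein triple. Pull $G$ and $\gamma$ back to $X'$. Then $\gamma$ is holomorphic on the invariant submanifold $Y := X' \cap \{ t = c_n \}$. Lemma~\ref{lem:compact} gives a holomorphic root $\widehat{g}$ near the compact set
\[
\left( L_{n-1} \times [c_n, c_{n+2}] \right) \cup \left( L_{n+1} \times \{ c_{n+2} \} \right) \subset X',
\]
with $g_n^{-1} \widehat{g}(\cdot, c_n)$ close to $1$ on $L_{n-1}$. For each real $t \in [c_n, c_{n+2}]$, the map $\widehat{g}(\cdot, t)$ is a holomorphic root near $L_{n-1}$. Subdividing the interval, we obtain a chain of holomorphic roots near $L_{n-1}$,
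\[
h_0 = \widehat{g}(\cdot, c_{n+2}), \quad h_1, \quad \dots, \quad h_{m-1} = \widehat{g}(\cdot, c_n), \quad h_m = g_n,
\]
with each $k_j := h_{j-1}^{-1} h_j$ close to $1$. Since $k_j k_j^* = 1$, we have $k_j = \exp \xi_j$ with $\xi_j^* = - \xi_j$. By the Oka--Weil theorem, we may approximate $\xi_j$ on $L_{n-1}$ by a holomorphic map $\eta_j \colon X \to \mathfrak{h}$. Replacing $\eta_j$ by $\frac{1}{2} (\eta_j - \eta_j^*)$, we may assume that $\eta_j^* = - \eta_j$. Since $h_0$ is defined near $L_{n+1}$, the map
\[
g_{n+1} := h_0 \exp \eta_1 \cdots \exp \eta_m
\]
is a holomorphic root near $L_{n+1}$ that approximates $g_n$ on $L_{n-1}$. This proves the claim.

We may therefore choose the $g_n$ inductively with $\| g_{n+1} - g_n \| < 2^{-n}$ on $L_{n-1}$. They converge locally uniformly and, as $H$ is a closed set of matrices, the limit is a holomorphic root on $X$.
\end{proof}

\section{Orbit of the flat connection}
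\label{sec:orbit}

The set $U \times \V_{\rho}$ is not Stein in general. However, the maps that concern us all extend to its envelope of holomorphy, which is.

\begin{theorem}
\label{thm:transitive}
Let $K$ be a compact, connected Lie group, $U \subseteq \R^4$ a connected, open set, and $1 < \rho \le \infty$.
\begin{enumerate}
\item Every patching matrix of width $\rho$ over $U$ equals $g g^*$ for some $g \in \mathcal{G}_{\rho}(U)$. Hence any two such patching matrices are related by~\eqref{crane}, and a self-dual connection on $U$ lies in the orbit of the flat connection if and only if it has a patching matrix.
\item If $K$ is simply connected, then $\mathcal{G}_{\rho}(U)$ acts transitively on the set of all holomorphic maps $G \colon U \times \V_{\rho} \to H$ with $G^* = G$, whether or not they split.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (2). The domain $W := U \times \V_{\rho} \subset \C^3$ has an envelope of holomorphy $X$. This is a connected Stein threefold, containing $W$ as an open subset, to which every holomorphic function on $W$ extends~\cite[Section~5.4]{Ho}.

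Let $\iota \colon X \to \C^M$ be a closed holomorphic embedding. The holomorphic map $\overline{\iota \circ \sigma}$ extends from $W$ to $X$. By the identity theorem, the conjugate of this extension satisfies the equations that define $\iota(X)$. Thus $\sigma$ extends to an anti-holomorphic self-map of $X$, which is an involution, again by the identity theorem. The functions $z$ and $1/z$ also extend, and the relation $z \circ \sigma = -1/\overline{z}$ persists, so $(X, \sigma, z)$ is a Stein triple. In the same way, $G$ extends to a matrix-valued map on $X$ that is Hermitian and satisfies the polynomial equations that define $H$. Proposition~\ref{prop:oka} gives a holomorphic root on $X$, and we restrict it to $W$.

For (1), write the universal cover of $H$ as $\widetilde{H} = H_1 \times \C^r$, where $H_1$ is the complexification of a compact, simply connected group. The anti-automorphism $\dagger$ lifts to $\widetilde{H}$ and preserves both factors. Let $G = \Psi_0^* \Psi_0$, and put $\psi_0(x) := \Psi_0(x, 0)$ and $\chi := \psi_0^{-1} \Psi_0$. Since $\chi(x, 0) = 1$, the map $\chi$ has a continuous lift $\widetilde{\chi} \colon U \times \V^0_{\rho} \to \widetilde{H}$. By the polar decomposition, $\psi_0^{\dagger} \psi_0 = \exp S$ for a continuous map $S \colon U \to i \mathfrak{k}$. Therefore
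\[
\widetilde{G} := \widetilde{\chi}^* \exp_{\widetilde{H}}(S) \, \widetilde{\chi}
\]
is a continuous, and hence holomorphic, lift of $G$ with $\widetilde{G}^* = \widetilde{G}$. Write $\widetilde{G} = (G_1, \varphi)$. By (2), $G_1 = g_1 g_1^*$, and clearly $\varphi = \frac{1}{2} \varphi + ( \frac{1}{2} \varphi )^*$. The image of $(g_1, \frac{1}{2} \varphi)$ in $H$ is the required map $g$.
\end{proof}

On star-shaped sets, including $\R^4$, there is a direct argument that gives more. The orbit can be reached by a time-dependent flow along which no singularity develops.

\begin{proposition}
\label{prop:flow}
Let $U$ be star-shaped about the origin, and let $\A$ have a patching matrix of width $\rho$. Then there is a smooth path $g_s \in \mathcal{G}_{\rho}(U)$, $s \in [0,1]$, with $g_0 = 1$, such that $g_s g_s^*$ is a patching matrix for the connection $s A_{\mu}(sx) \, dx^{\mu}$ on $U$.
\end{proposition}

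\begin{proof}
Multiplying $\Psi_0$ on the right by $\Psi_0(0, z)^{-1}$, we may assume that $G(0, z) = 1$. Then $G_s(x, z) := G(sx, z)$ is a patching matrix for the rescaled connection, and $G_0 = 1$. The path $G_s$ satisfies~\eqref{Gdot} with $T_s := - \frac{1}{2} \dot{G}_s G_s^{-1}$. Let $g_s$ solve $\dot{g}_s = - T_s g_s$ with $g_0 = 1$. Then $g_s g_s^*$ satisfies the same linear equation and initial condition as $G_s$, so the two are equal.
\end{proof}

\begin{remark}
\label{rem:local}
If $G(0, z) = 1$, then $G$ is close to $1$ on a small ball times a slightly thinner annulus. There, $G = \exp(T + T^*)$ with $T = T^* = \frac{1}{2} \log G$. Since patching matrices always exist locally (Theorem~\ref{thm:domains}), the class of solutions with $[T, T^*] = 0$ that is singled out in~\cite[Section~4]{Gr1} contains the germ of every self-dual connection.
\end{remark}

\begin{remark}
\label{rem:IK}
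Let $K = \SU_n$ and $U = \R^4$. Then $U \times \V_{\rho} \cong \C^2 \times \V_{\rho}$ is Stein, and every $g \in \mathcal{G}_{\rho}(U)$ is null-homotopic. By the theorem of Ivarsson and Kutzschebauch~\cite{IK}, $g$ is a finite product of holomorphic, unipotent, triangular matrices. So finitely many autonomous flows~\eqref{Gdot}, with nilpotent generators, suffice to reach any patching matrix.
\end{remark}

\section{Reducible connections and the choice of domain}
\label{sec:reducible}

It remains to decide when patching matrices exist, that is, when the Ward bundle is trivial over $U \times \V^0_{\rho}$. This is taken for granted in~\cite[Section~2.2]{Gr1}, but it can fail even on a ball. The obstruction is that a patching matrix forces a solution to continue too far into complexified space. (For the natural domain of continuation of harmonic functions, and its relation to twistor theory, see~\cite{EX}.)

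Suppose that $K$ is non-trivial, and fix a non-zero $\Xi \in i \mathfrak{k}$. As in~\cite[Proposition~3.1]{Gr1}, a real harmonic function $a$ gives a reducible self-dual connection, with $A_{p_j} = \frac{1}{2} (\partial_{p_j} a) \, \Xi$ and $A_{q_j} = - \frac{1}{2} (\partial_{q_j} a) \, \Xi$. For $b \in \R^4$, let $\A_b$ be the connection on $\R^4 \setminus \{ b \}$ defined in this way by $a(x) = |x - b|^{-2}$.

\begin{proposition}
\label{prop:obstruction}
Let $0 < r \le |b|$ and $1 < \rho < \infty$. If $\A_b$ has a patching matrix of width $\rho$ over $B_r$, then $r^2 (1 + \rho^2) \le |b|^2$.
\end{proposition}

\begin{proof}
By~\eqref{w}, the solution $\Psi_0$ is defined on $W^0 := \{ |w|^2 < r^2 (1 + |z|^2), \ |z| < \rho \}$. Taking Cauchy integrals over the circles $|z| = \lambda$, with $\lambda \to \rho$, we see that every holomorphic function on $W^0$ extends to the convex set
\[
\widehat{W}^0 := \{ |w|^2 < r^2 (1 + \rho^2), \ |z| < \rho \}.
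\]

We first reduce to a scalar problem. Let $\Pi_0$ be the orthogonal projection onto an eigenspace of $\Xi$, of dimension $n$ and with eigenvalue $\mu \neq 0$. Since $\Pi_0$ commutes with the connection, the idempotent $\Psi_0^{-1} \Pi_0 \Psi_0$ is holomorphic on $W^0$, and so extends to $\widehat{W}^0$. Its image is a holomorphic vector bundle over a convex set, and therefore has a holomorphic frame $e_1, \dots, e_n$, by Grauert's theorem~\cite{Gra}. The vectors $\Psi_0 e_1, \dots, \Psi_0 e_n$ form a basis of the fixed space $\operatorname{im} \Pi_0$. As $W^0$ is simply connected, we may write their determinant as $\exp ( \frac{1}{2} n \mu f_0 )$. Equation~\eqref{ALP} shows that $f_0$ is analytic in $z$, and that
\[
D_j f_0 = \partial_{q_j} a + z \, \partial_{p_j} a.
\]
The function $- f_0^*$ satisfies the same equations, so $f := \frac{1}{2} (f_0 + f_0^*)$ is holomorphic on $B_r \times \V_{\rho}$. Setting $z = 0$ shows that $f_0(\cdot, 0) - a$ is a holomorphic function of $(u, v)$. Hence, for $1 < \lambda < \rho$,
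\begin{equation}
\frac{1}{2 \pi i} \oint_{|z| = \lambda} f(p + z q, z) \, \frac{dz}{z} = \re f_0(x, 0) = a(x) + \re h(u, v),
\label{mean}
\end{equation}
with $h$ holomorphic in $(u, v)$.

Now identify $b$ with its coordinates $(b_1, b_2) \in \C^2$, and let $b' := (-\overline{b_2}, \overline{b_1})$. On the complex line $(u, v) = t b$, we have $w = t b + z \overline{t} b'$ and $a = |b|^{-2} |1 - t|^{-2}$. Applying $\partial_t \partial_{\overline{t}}$ to~\eqref{mean} removes the term in $h$, and gives, for small $t$,
\[
\frac{1}{2 \pi i} \oint_{|z| = \lambda} \left( \partial_b \partial_{b'} f \right) (t b + z \overline{t} b', z) \, dz = \frac{1}{|b|^2 (1 - t)^2 (1 - \overline{t})^2}.
\]
Here $\partial_b$ and $\partial_{b'}$ are directional derivatives in the $w$ variables. Both sides are convergent power series in $t$ and $\overline{t}$, so we may set $\overline{t} = 0$. The left-hand side is then holomorphic in the disc $|t|^2 |b|^2 < r^2 (1 + \lambda^2)$, while the right-hand side has a pole at $t = 1$. Thus $r^2 (1 + \lambda^2) \le |b|^2$, and we let $\lambda \to \rho$.
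\end{proof}

\begin{theorem}
\label{thm:domains}
Let $K$ be a non-trivial, compact, connected Lie group.
\begin{enumerate}
\item Every self-dual connection on $\R^4$ lies in the orbit of the flat connection, with $\rho = \infty$.
\item On each connected, open set $U \neq \R^4$, there is a reducible self-dual connection that does not lie in the orbit of the flat connection.
\item Let $0 < r \le R$ and $1 < \rho < \infty$. Every self-dual connection on $B_R$ has, over $B_r$, a patching matrix $g g^*$ with $g \in \mathcal{G}_{\rho}(B_r)$ if and only if $r^2 (1 + \rho^2) \le R^2$. In particular, every such connection restricts to the orbit of the flat connection on $B_r$ if and only if $r < R/\sqrt{2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:transitive}, we need only decide whether patching matrices exist. By Grauert's theorem~\cite{Gra}, a holomorphic principal bundle over a convex open subset of $\C^3$ is trivial. Applying this to $\R^4 \times \C = \C^3$ gives (1).

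For (2), note that translations of $\R^4$ act holomorphically on twistor space, preserving $z$ and commuting with $\sigma$. So we may assume that $0 \in U$. Let $b$ be a nearest point of the complement of $U$. By Proposition~\ref{prop:obstruction} with $r = |b|$, the connection $\A_b$ has no patching matrix over $B_{|b|} \subseteq U$, and hence none over $U$.

For (3), suppose that $r^2 (1 + \rho^2) \le R^2$. By~\eqref{w},
\[
B_r \times \V^0_{\rho} \subseteq \{ |w| < R, \ |z| < \rho \} \subseteq B_R \times \V^0_{\rho}.
\]
The middle set is convex, so the Ward bundle is trivial over it. The converse is Proposition~\ref{prop:obstruction} with $|b| = R$.
\end{proof}

\section{Instantons and polynomial symmetries}
\label{sec:instantons}

We now take $U = \R^4$, and consider the ring
\[
\RR := \C[w_1, w_2, z, z^{-1}].
\]
By~\eqref{star}, it is preserved by $*$. We call the elements of $H(\RR) \subset \mathcal{G}_{\infty}(\R^4)$ \emph{polynomial symmetries}. In this setting, the place of the Oka principle is taken by the following two results on torsors.
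\begin{itemize}
\item[(RR)] Over a field $k$ of characteristic zero, every torsor over $\Aff^1_k$ under a connected, reductive $k$-group is pulled back from $k$. This is the theorem of Raghunathan and Ramanathan~\cite{RR}. Their hypothesis of triviality over the separable closure is automatic in characteristic zero, by Steinberg's theorem.
\item[(BQ)] Let $R$ be a regular ring containing a field, and $\mathbf{K}$ a totally isotropic, reductive group scheme over $R$. Then every generically trivial $\mathbf{K}$-torsor over $\Aff^d_R$ is pulled back from $R$. This is due to Stavrova~\cite{St}, and we quote it in the form given in~\cite[Theorem~1.5]{Ce}.
\end{itemize}
Total isotropy holds, in particular, when the adjoint group is a product of groups with simple geometric fibres, each of which contains $\mathbb{G}_{m,R}$.

\begin{lemma}
\label{lem:torsor}
Let $R$ be a regular integral domain containing $\mathbb{Q}$, and $\mathbf{K}$ a totally isotropic, reductive group scheme over $R$. A $\mathbf{K}$-torsor over $\Aff^d_R$ that is trivial along the zero section is trivial.
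\end{lemma}

\begin{proof}
By induction on $d$, the torsor is trivial on the hyperplane $t_d = 0$. Let $k$ be the fraction field of $R[t_1, \dots, t_{d-1}]$. By (RR), the induced torsor over $\Aff^1_k$ is pulled back from its fibre at $t_d = 0$, and so is trivial. The original torsor is thus generically trivial. By (BQ), it is pulled back from the zero section.
\end{proof}

We also need an expression for the action density. Formulae of the following type go back to Osborn~\cite{Os} for ADHM solutions. A general local version, involving the determinant of $\overline{\partial}$ on twistor lines, is due to Gerasimov and Kotov~\cite{GK}. See~\cite{MSW} for such determinants as tau functions, and~\cite{Mc,Li} for recent versions for dressing and Darboux transformations. What matters here is that the determinant can be chosen to be a \emph{polynomial}, with no correction term in the formula. The proof is given in Appendix~\ref{app}.

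\begin{proposition}
\label{prop:tau}
Let $\A$ be a self-dual connection on $\R^4$ with a patching matrix in $H(\RR)$. Then there is a polynomial $\tau \colon \R^4 \to \C \setminus \{ 0 \}$ such that
\begin{equation}
|\F|^2 = - \tfrac{1}{2} \, \Delta^2 \log |\tau|.
\label{density}
\end{equation}
\end{proposition}

\begin{theorem}
\label{thm:instantons}
Let $K$ be a compact, connected Lie group, and $\A$ a self-dual connection on $\R^4$. The following are equivalent:
\begin{itemize}
\item[(a)] the curvature of $\A$ is $L^2$;
\item[(b)] $\A$ has a patching matrix $G \in H(\RR)$;
\item[(c)] $\A$ has a patching matrix $g g^*$, where $g$ is a polynomial symmetry.
\end{itemize}
Moreover, every patching matrix as in \textup{(b)} is of the form \textup{(c)}, and $\int_{\R^4} |\F|^2 = 4 \pi^2 \deg \tau$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b).

\vs
\emph{(a) implies (b).} By Uhlenbeck's theorem~\cite{Uh}, $\A$ extends, after a gauge transformation, to a connection on a bundle over $S^4$. Its Ward bundle then extends to $\C P^3$, together with the anti-holomorphic lift $\Psi \mapsto (\Psi^*)^{-1}$ of $\sigma$~\cite{AHS}. By GAGA for principal bundles~\cite{Se}, the bundle is algebraic, and the lift is conjugate-algebraic. Lemma~\ref{lem:torsor}, with $R = \C$, gives an algebraic section $\Psi_0$ over the affine chart $\C^3$. Then $\Psi_{\infty}$ is an algebraic section over the opposite chart, and $G = \Psi_{\infty}^{-1} \Psi_0$ is a regular map on $\C^2 \times \C^*$.

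\vs
\emph{(b) implies (c).} By~\eqref{star}, the functions
\[
\alpha := \frac{z - z^{-1}}{2}, \qquad \beta := \frac{z + z^{-1}}{2i}, \qquad t_1 := w_1 + \frac{w_2}{z}, \qquad t_2 := i \left( w_1 - \frac{w_2}{z} \right)
\]
are fixed by $*$. They generate $\RR$, and
\[
\RR = R[t_1, t_2] \otimes_{\R} \C, \qquad R := \R[\alpha, \beta] / (\alpha^2 + \beta^2 + 1),
\]
with $*$ acting as complex conjugation. The ring $R$ is a regular integral domain.

Regard $K$ as a real algebraic group $\mathbf{K}$. Then $\mathbf{K}(\RR) = H(\RR)$, and the Galois group of $\C/\R$ acts by $g \mapsto (g^*)^{-1}$. The equation $G^* = G$ says that $G$ is a Galois cocycle. It therefore defines a $\mathbf{K}$-torsor over $\Aff^2_R$, which is trivial if and only if $G = g g^*$ for some $g \in H(\RR)$.

The zero section $t_1 = t_2 = 0$ is the locus $x = 0$. The identity $\Psi_0(0, z) = \Psi_{\infty}(0, z) G(0, z)$ shows that $\Psi_0(0, \cdot)$ extends to an entire function of polynomial growth, so it lies in $H(\C[z])$. Hence~\eqref{patching} trivialises the torsor along the zero section.

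It remains to check that $\mathbf{K}_R$ is totally isotropic. The matrices
\[
\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad \begin{pmatrix} \alpha & \beta \\ \beta & -\alpha \end{pmatrix}
\]
anti-commute and have square $-1$, so the quaternions split over $R$, and $(\SU_2)_R \cong \SL_{2,R}$. The adjoint group of $\mathbf{K}$ is a product of absolutely simple compact groups. Each of these contains a copy of $\SU_2$ or $\mathrm{SO}_3$, and so contains $\mathbb{G}_m$ over $R$. Lemma~\ref{lem:torsor} now shows that the torsor is trivial.

\vs
\emph{(b) implies (a).} Let $\tau$ be as in Proposition~\ref{prop:tau}, with degree $d$ and leading homogeneous part $\tau_d$. Let $\kappa \ge 0$ be a smooth, compactly supported, non-increasing function of $|x|$ that equals $1$ near $0$. We integrate~\eqref{density} by parts and rescale. Since $\int \Delta^2 \kappa = 0$, we obtain
\[
\int_{\R^4} \kappa(x/s) \, |\F|^2 \, dx = - \frac{1}{2} \int_{\R^4} \Delta^2 \kappa(y) \, \log \left| s^{-d} \tau(s y) \right| dy.
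\]
As $s \to \infty$, the polynomials $s^{-d} \tau(sy)$ converge to $\tau_d(y)$. Choose orthonormal coordinates in which the coefficient $c$ of $y_1^d$ is non-zero. Then $s^{-d} \tau(sy) = c \prod_j (y_1 - \zeta_j)$, where the roots $\zeta_j$ are bounded, uniformly for $s \ge 1$ and for $(y_2, y_3, y_4)$ in a bounded set. The logarithms are therefore bounded in $L^2_{\mathrm{loc}}$. As they converge almost everywhere, they converge to $\log |\tau_d|$ in $L^1_{\mathrm{loc}}$.

Now $\log |\tau_d(y)| - d \log |y|$ depends only on $y/|y|$. Its integral against the radial function $\Delta^2 \kappa$ is a multiple of $\int \Delta^2 \kappa$, and so vanishes. Finally, $\Delta^2 \log |y| = - 8 \pi^2 \delta_0$. By monotone convergence,
\[
\int_{\R^4} |\F|^2 \, dx = - \frac{d}{2} \int_{\R^4} \Delta^2 \kappa(y) \, \log |y| \, dy = 4 \pi^2 d. \qedhere
\]
\end{proof}

\begin{remark}
It follows that any two instantons, of any charges, have patching matrices related by a polynomial symmetry. Conversely, if a polynomial symmetry is applied to a polynomial patching matrix, and the result splits as in~\eqref{patching} over the whole of $\R^4$, then the new connection automatically has $L^2$ curvature.
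\end{remark}

\begin{example}
Let $K = \SU_2$, and let
\[
\Phi := \frac{1}{z} \begin{pmatrix} w_1 w_2 & w_1^2 \\ - w_2^2 & - w_1 w_2 \end{pmatrix}, \qquad g := 1 - \tfrac{1}{2} \Phi.
\]
Then $\Phi^2 = 0$ and $\Phi^* = \Phi$, so $g g^* = 1 - \Phi$. In terms of the column vectors $e := (\vbar, \ubar)^t$ and $f := (u, -v)^t$, one checks that $1 - \Phi = \chi^* J \chi$, where
\[
\chi := 1 + \frac{z \, e f^{\dagger}}{1 + |x|^2}, \qquad J := 1 + e e^{\dagger} - \frac{f f^{\dagger}}{1 + |x|^2}.
\]
The eigenvalues of $J$ are $(1 + |x|^2)^{\pm 1}$, so $g g^*$ splits everywhere, with $\Psi_0 = J^{1/2} \chi$. The connection is the standard instanton of charge one. Since $g g^* = \exp(-\Phi)$, it is of finite type in the sense of~\cite[Section~5]{Gr1}.
\end{example}

\section{Final remarks}

The non-local symmetry group relates any two self-dual connections on which it is defined, whether or not they are reducible. What distinguishes the instantons among the solutions on $\R^4$ is that the symmetry producing them can be taken to be polynomial.

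We leave two finer questions open. First, for general $U$, we have not shown that the map $g$ in Theorem~\ref{thm:transitive} can be chosen in the identity component of $\mathcal{G}_{\rho}(U)$. Proposition~\ref{prop:flow} gives this for star-shaped $U$. Secondly, the reducible patching matrices of~\cite{Gr1} are reached by a single autonomous flow. The same is true for the germ of any solution (Remark~\ref{rem:local}), and finitely many flows suffice for $\SU_n$ connections on $\R^4$ (Remark~\ref{rem:IK}). We do not know whether one flow always suffices on the whole of $\R^4$.

\appendix
\section{A polynomial tau function}
\label{app}

We prove Proposition~\ref{prop:tau}. We use the standard calculus of block Toeplitz determinants~\cite{Wi}. The one-form $\omega$ below is the one that Malgrange~\cite{Ma} associated with a Riemann--Hilbert problem. A prime denotes $\partial_z$ at fixed $x$, the symbol $d$ denotes the exterior derivative in $x$, and
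\[
\langle f \rangle := \frac{1}{2 \pi i} \oint_{|z| = 1} \tr f \, dz.
\]

\subsection{The determinant}
By the theorem of Bass, Heller and Swan~\cite{BHS}, $SK_1(\RR) = 0$. So, after increasing $N$ by adding a trivial summand, which does not change $|\F|$, we may write
\[
G = E_1 \cdots E_n,
\]
where each $E_r$ is an elementary matrix over $\RR$.

For a smooth matrix-valued function $f$ on the unit circle, let $\Toep(f)$ be the Toeplitz operator on the Hardy space $\mathcal{H}$ of $\C^N$-valued functions. The operator $\Toep(f) \Toep(g) - \Toep(fg)$ is of trace class. It vanishes if $f$ extends analytically to the exterior of the circle, including $\infty$, or if $g$ extends analytically to the interior. Hence the operators $\Toep(f) + S$, with $S$ of trace class, form an algebra. We call $f$ the symbol of $\Toep(f) + S$, and set $\Tr_0 ( \Toep(f) + S ) := \Tr S$. If $P$ and $Q$ have symbols $f$ and $g$, then
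\[
\Tr_0 \, [P, Q] = \langle f g' \rangle.
\]
Indeed, the trace-class parts do not contribute, and for monomial symbols the identity is immediate.

For a smooth family $P(x)$ of invertible elements of this algebra, define $\theta(P) := \Tr_0 ( P^{-1} dP )$. Since $Q^{-1} M Q - M = [Q^{-1} M, Q]$, we obtain
\begin{equation}
\theta(PQ) = \theta(P) + \theta(Q) + \langle f^{-1} df \, g' g^{-1} \rangle.
\label{cocycle}
\end{equation}
If $f$ is one of $\Psi_0$, $\Psi_{\infty}^{-1}$ or $E_r$, then $\Toep(f)^{-1} = \Toep(f^{-1})$ and $\Toep(f)^{-1} d \Toep(f) = \Toep(f^{-1} df)$, so $\theta(\Toep(f)) = 0$.

In particular, $\Toep(G) = \Toep(\Psi_{\infty}^{-1}) \Toep(\Psi_0)$ is invertible for all $x$. We have
\begin{equation}
\Psi_0 \, G^{-1} dG \, \Psi_0^{-1} = d\Psi_0 \, \Psi_0^{-1} - d\Psi_{\infty} \, \Psi_{\infty}^{-1},
\label{dG}
\end{equation}
and the first term on the right is analytic inside the circle. So~\eqref{cocycle} gives
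\[
\omega := \theta(\Toep(G)) = - \langle d\Psi_{\infty} \Psi_{\infty}^{-1} \, \Psi_0' \Psi_0^{-1} \rangle = \langle G^{-1} dG \, \Psi_0^{-1} \Psi_0' \rangle.
\]
Similarly, with $Z := \Toep(E_1) \cdots \Toep(E_n)$ and $G_r := E_1 \cdots E_r$,
\[
\omega_0 := \theta(Z) = \sum_{r=2}^n \langle G_{r-1}^{-1} dG_{r-1} \, E_r' E_r^{-1} \rangle.
\]

The operator $\Toep(G) Z^{-1} = \Toep(G) \Toep(E_n^{-1}) \cdots \Toep(E_1^{-1})$ is a product of Toeplitz operators whose symbols lie in $\SL_N(\RR)$ and have product $1$. It is therefore the identity on $z^k \mathcal{H}$, for some $k$ independent of $x$. It induces on $\mathcal{H} / z^k \mathcal{H}$ a matrix whose entries are polynomials in $x$. Thus
\[
\tau := \det \left( \Toep(G) Z^{-1} \right)
\]
is a polynomial with no zeros on $\R^4$. Applying~\eqref{cocycle} to $\Toep(G) = ( \Toep(G) Z^{-1} ) Z$, we find that
\begin{equation}
\tau^{-1} d\tau = \omega - \omega_0.
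\label{dlogtau}
\end{equation}

\subsection{The action density}
Let $\varepsilon^{jk}$ be skew-symmetric with $\varepsilon^{12} = 1$, and sum over repeated indices. For a one-form $\nu$, define
\[
\Box := \varepsilon^{lm} \partial_{p_l} \partial_{q_m} = \varepsilon^{lm} \partial_{p_l} D_m = \tfrac{1}{4} \Delta, \qquad
\delta \nu := \varepsilon^{jk} \left( \partial_{q_k} \nu_{p_j} + \partial_{p_j} \nu_{q_k} \right),
\]
so that $\delta d = 2 \Box$ on functions. Suppose that $\nu = \langle f^{-1} df \, M \rangle$, with $f$ holomorphic and $M(x, z)$ smooth. Then $\mu_j := f^{-1} \partial_{p_j} f$ is holomorphic, and $f^{-1} \partial_{q_j} f = z \mu_j$. Hence
\begin{equation}
\delta \nu = \varepsilon^{jk} \langle \mu_j D_k M \rangle, \qquad
\Box \, \delta \nu = \varepsilon^{jk} \varepsilon^{lm} \, \partial_{p_l} \langle \mu_j D_m D_k M \rangle.
\label{boxdelta}
\end{equation}
We will also use the relation $D_k \partial_z = \partial_z D_k + \partial_{p_k}$.

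For $M = E_r' E_r^{-1}$, this relation gives $D_k M = (\partial_{p_k} E_r) E_r^{-1}$, which is holomorphic. So $D_m D_k M = 0$, and
\begin{equation}
\Box \, \delta \omega_0 = 0.
\label{omegazero}
\end{equation}

For $\omega$, we take $f = G$ and $M = \Psi_0^{-1} \Psi_0'$. Let $\varphi_{mk} := F_{q_m p_k}$, which is symmetric by~\eqref{sdym}. Equations~\eqref{ALP} and~\eqref{sdym} give
\[
D_k M = \Psi_0^{-1} \nabla_{p_k} \Psi_0, \qquad
D_m D_k M = \Psi_0^{-1} \left[ \nabla_{q_m} - z \nabla_{p_m}, \nabla_{p_k} \right] \Psi_0 = \Psi_0^{-1} \varphi_{mk} \Psi_0.
\]
By~\eqref{dG}, $\Psi_0 \mu_j \Psi_0^{-1} = (\nabla_{p_j} \Psi_0) \Psi_0^{-1} - (\nabla_{p_j} \Psi_{\infty}) \Psi_{\infty}^{-1}$. The first term is analytic inside the circle. For the second, let $\psi := \Psi_{\infty}(\cdot, \infty)$. By~\eqref{ALP}, $\nabla_{p_j} \Psi_{\infty} = z^{-1} \nabla_{q_j} \Psi_{\infty}$ and, in particular, $\nabla_{p_j} \psi = 0$. Taking the residue at infinity, we obtain
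\[
\langle \mu_j D_m D_k M \rangle = \tr \left( \varphi_{mk} \Theta_j \right), \qquad \Theta_j := - (\nabla_{q_j} \psi) \, \psi^{-1}.
\]
Since $\nabla_{p_l} \psi = 0$, the covariant derivative of $\Theta_j$ in the adjoint representation is
\[
\nabla_{p_l} \Theta_j = - F_{p_l q_j} = \varphi_{jl}.
\]
The Bianchi identity and $F_{p_1 p_2} = 0$ give $\varepsilon^{lm} \nabla_{p_l} \varphi_{mk} = 0$. So~\eqref{boxdelta} becomes
\[
\Box \, \delta \omega = \varepsilon^{jk} \varepsilon^{lm} \tr \left( \varphi_{mk} \varphi_{jl} \right) = 2 \tr \left( \varphi_{11} \varphi_{22} - \varphi_{12}^2 \right).
\]
Now $\varphi_{11} = F_{u \vbar}$ and $\varphi_{22} = - F_{u \vbar}^{\dagger}$, while $\varphi_{12} = - F_{u \ubar}$ is Hermitian. For a self-dual connection,
\[
|\F|^2 = 8 \tr \left( F_{u \vbar}^{\dagger} F_{u \vbar} + F_{u \ubar}^2 \right).
\]
Therefore $\Box \, \delta \omega = - \frac{1}{4} |\F|^2$. Combining this with~\eqref{dlogtau} and~\eqref{omegazero}, we find that
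\[
\tfrac{1}{8} \Delta^2 \log \tau = 2 \, \Box^2 \log \tau = - \tfrac{1}{4} |\F|^2.
\]
The real part of this equation is~\eqref{density}. \qed

\end{document}
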